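# A copy-free proof of the Kaced–Romashchenko–Vereshchagin inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaced, Romashchenko and Vereshchagin proved that H(A|X) + H(A|Y) ≤ H(A) whenever each pair of values of X and Y is compatible with at most one value of A. Their proof passes to a new joint distribution in which X and Y are conditionally independent. We give a proof in three computations that keeps the given distribution and uses only the definition of entropy and ln t ≤ t − 1. A variant of the argument squares their lower bound on the biclique cover number and shows that even the squared bound never exceeds the fooling set bound.

## 1. The theorem

Random variables take finitely or countably many values, and logarithms are natural. We write p(a), p(a,x), p(a|x), and so on, for marginal and conditional probabilities, and we ignore values of probability zero. By definition,

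$$H(A)=\mathbb E\ln\frac1{p(A)},\qquad H(A|X)=\mathbb E\ln\frac1{p(A|X)}.$$

Write a ∼ x if p(a,x) > 0, and a ∼ y if p(a,y) > 0.

**Theorem 1** (Kaced, Romashchenko and Vereshchagin [1]). *Suppose that*

> **(C)** *for each pair x, y there is at most one a with a ∼ x and a ∼ y.*

*Then*

$$H(A|X)+H(A|Y)\le H(A).\tag{1}$$

*More generally, for every B jointly distributed with A, X, Y,*

$$H(A|B,X)+H(A|B,Y)\le H(A|B).\tag{2}$$

These are Theorem 1 and Theorem 3(ii) of [1], with the same hypothesis.

## 2. The proof

We may assume H(A) < ∞ when proving (1). Put

$$q(a)=\sum_{y:\,a\sim y}p(y)>0,\qquad U=\frac{q(A)}{p(A|X)},\qquad V=\frac{p(A)}{q(A)\,p(A|Y)}.$$

For fixed x, condition (C) says that the sum of q(a) over all a ∼ x counts each p(y) at most once. Hence

$$\mathbb E\,U=\sum_x p(x)\sum_{a:\,a\sim x}q(a)\le 1.$$

By the definition of q,

$$\mathbb E\,V=\sum_a \frac{p(a)}{q(a)}\sum_{y:\,a\sim y}p(y)=1.$$

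Since ln t ≤ t − 1,

$$H(A|X)+H(A|Y)-H(A)=\mathbb E[\ln U+\ln V]\le \mathbb E\,U+\mathbb E\,V-2\le0.$$

This proves (1). Conditioning on B = b can only shrink supports, so it preserves (C). Apply (1) for each b and average to get (2). ∎

The argument covers countable alphabets as written. The sums for 𝔼U and 𝔼V have nonnegative terms. The variable ln U + ln V is the sum of the nonnegative variables −ln p(A|X) and −ln p(A|Y) and the integrable variable ln p(A), so its expectation splits as claimed.

## 3. Earlier proofs and what is new

### Earlier proofs

**The original proof** [1] follows the copy method of Zhang and Yeung [2]. It writes H(A|X) + H(A|Y) − H(A) as 𝔼 ln W, where

$$W=\frac{p(A)}{p(A|X)\,p(A|Y)}.$$

It then introduces the distribution p′(a,x,y) = p(a,x)p(a,y)/p(a). It checks that W is defined on the larger support of p′ and that 𝔼 ln W is the same under p and p′. Finally it applies Jensen's inequality under p′.

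**The shortest form of that proof** known to me uses the calculus of entropies. It is the Shannon counterpart of the "clones" argument that Romashchenko and Zimand use for Kolmogorov complexity [3, Section 3]. Construct (A,X′,Y′) with law p′. Check that (A,X′) and (A,Y′) have the original laws, and that (C) makes A a function of (X′,Y′). The chain rule, conditional independence and subadditivity then give

$$H(A)+H(X|A)+H(Y|A)=H(A,X',Y')=H(X',Y')\le H(X)+H(Y).$$

For finite entropies, further uses of the chain rule turn this into (1).

**Graph entropy** gives a third route when A has finite range, although I have not seen the connection recorded. Let Γ join two values of A if they are compatible with a common x. Then {a : a ∼ X} is a clique containing A, and by (C), {a : a ∼ Y} is an independent set containing A. So I(A;Y) and I(A;X) are upper bounds on the graph entropies of Γ and of its complement, respectively. Körner's subadditivity lemma [4] says that these two graph entropies sum to at least H(A), which gives (1).

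This route moves the work into the lemma. The lemma is proved either by a conditionally independent coupling again, or through the vertex packing formula of Csiszár, Körner, Lovász, Marton and Simonyi [5]. Written out for our problem, the latter needs a weight vector and a log-sum inequality for each of X and Y, and then a third log-sum inequality for the product of the two vectors.

Our q is one of these weight vectors, and I credit the idea to [5]. The use of ln t ≤ t − 1 is the textbook proof of Gibbs' inequality.

### What is new

The contribution is the factorization W = UV and the resulting proof. The earlier arguments are not long, but each relies on a construction or on prior results that Section 2 does without.

- There is no second joint distribution. So there are no marginals to compare, no enlarged support to inspect, and no conditional independence.
- No property of entropy is used, not even the chain rule or subadditivity. The entropies of X and Y never appear and may be infinite.
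- Unlike the graph entropy route, the proof needs only one weight vector and no product step.

To see why splitting W replaces the copy, note that Jensen's inequality cannot usefully be applied to W under the original distribution. Let (A,X,Y) equal (0,0,0) with probability ε, and each of (0,1,1), (1,0,2), (2,2,0) with probability β = (1 − ε)/3. Then (C) holds, but the first outcome alone contributes (β + ε)³/ε ≥ 1/(27ε) to 𝔼W.

The obstacle is the correlation between U and V given A, and the copy construction serves to remove it. But 𝔼[ln U + ln V] does not depend on that correlation, so it is enough to bound the two factors separately. The two bounds read

$$H(A|X)\ \le\ \mathbb E\ln\frac1{q(A)}\ \le\ H(A)-H(A|Y).$$

Only the first uses (C). The second holds for every pair (A,Y).

The rest of the paper gives consequences and is not needed for Theorem 1. To my knowledge, Theorem 2 below is also new.

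## 4. Consequences

### 4.1. The conditional Ingleton inequality

For completeness, here is the deduction from [1]. For finite entropies, expanding both sides gives

$$\begin{aligned}&I(A;B|X)+I(A;B|Y)+I(X;Y)-I(A;B)\\&\quad=\big[H(A|B)-H(A|B,X)-H(A|B,Y)\big]+I(X;Y|A)+H(A|X,Y).\end{aligned}$$

By (2), condition (C) makes the right side nonnegative. This is Ingleton's inequality.

Suppose now that I(X;Y|A) = H(A|X,Y) = 0. By conditional independence, a ∼ x and a ∼ y imply p(a,x,y) > 0. Since A is a function of (X,Y), this can hold for at most one a. So (C) holds, and we recover the conditional Ingleton inequality of Kaced and Romashchenko [6].

### 4.2. Rich colourings without entropy

A proper edge colouring of a finite bipartite graph (V₁,V₂,E), with E nonempty, is *rich* if for each x ∈ V₁ and y ∈ V₂ at most one colour touches both. Corollary 1 of [1] says that if left degrees are at least L and right degrees are at least R, then a rich colouring has K ≥ LR colours.

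The counting form of our bound on 𝔼U proves this directly. Let mₐ be the number of edges of colour a. These edges form a matching, so they touch mₐ vertices on each side. By richness, the colours at a fixed x ∈ V₁ touch disjoint subsets of V₂, so their numbers mₐ sum to at most |V₂|. Summing over x gives Σ mₐ² ≤ |V₁||V₂|. By Cauchy–Schwarz,

$$L|V_1|\cdot R|V_2|\le |E|^2\le K\sum_a m_a^2\le K|V_1||V_2|,$$

so K ≥ LR.

### 4.3. Biclique covers and fooling sets

Let G be a finite bipartite graph, and let bcc(G) be the least number of bicliques covering its edges. A *fooling set* is a set of edges such that, for any two distinct members (x,y) and (x′,y′), at least one of (x,y′) and (x′,y) is not an edge. Let fool(G) be the largest size of a fooling set. A biclique contains at most one member of a fooling set, so fool(G) ≤ bcc(G).

Colour the edges of G, not necessarily properly, so that the following holds.

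> **(∗)** If (x,y) and (x′,y′) have colour a, and both (x,y′) and (x′,y) are edges, then these two edges also have colour a.

Let (X,Y) be a random edge with any distribution, let A be its colour, and put

$$\Delta=H(A|X)+H(A|Y)-H(A).$$

Corollary 2 of [1] states that bcc(G) ≥ exp(Δ/2). Its authors ask how this method relates to earlier ones, and whether such a technique can surpass fooling sets. Letting the weight q depend on x gives the following.

**Theorem 2.** *Under (∗), exp(Δ) ≤ fool(G) ≤ bcc(G).*

*Proof.* Write f = fool(G). Let N(a,x) be the set of vertices y such that (x,y) is an edge of colour a. Put

$$q(a,x)=\sum_{y\in N(a,x)}p(y),\qquad U=\frac{q(A,X)}{p(A|X)},\qquad V=\frac{p(A)}{f\,q(A,X)\,p(A|Y)}.$$

These are well defined because q(A,X) ≥ p(Y) > 0 almost surely. We have 𝔼[ln U + ln V] = Δ − ln f. As in Section 2, it suffices to show 𝔼U ≤ 1 and 𝔼V ≤ 1.

For fixed x, the sets N(a,x) are disjoint, so

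$$\mathbb E\,U=\sum_xp(x)\sum_{a:\,a\sim x}q(a,x)\le1.$$

For a ∼ y, let m(a,y) be the minimum of q(a,x) over all x with y ∈ N(a,x). Then m(a,y) ≥ p(y) > 0, and q(A,X) ≥ m(A,Y). Therefore

$$\mathbb E\,V\le\frac1f\sum_a p(a)\,S_a,\qquad\text{where}\quad S_a=\sum_{y:\,a\sim y}\frac{p(y)}{m(a,y)}.$$

It remains to show Sₐ ≤ f. We adapt the standard greedy proof of the Caro–Wei bound for independent sets. Fix a, and start with the list of all y such that a ∼ y. While the list is nonempty, perform step i = 1, 2, … as follows.

1. Choose yᵢ in the list with the least value of m(a,yᵢ).
2. Choose xᵢ with yᵢ ∈ N(a,xᵢ) and q(a,xᵢ) = m(a,yᵢ).
3. Delete from the list all members of N(a,xᵢ), including yᵢ.

The vertices deleted at step i have total probability at most q(a,xᵢ), and each has m(a,y) ≥ m(a,yᵢ) = q(a,xᵢ). Together they contribute at most 1 to Sₐ. So Sₐ is at most the number k of steps.

The k edges (xᵢ,yᵢ) are distinct and have colour a. For i < j we have yⱼ ∉ N(a,xᵢ), so by (∗), the pairs (xᵢ,yⱼ) and (xⱼ,yᵢ) cannot both be edges. The k edges therefore form a fooling set, and Sₐ ≤ k ≤ f. ∎

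Thus the factor 1/2 in Corollary 2 of [1] can be removed, and the bound as stated there is always at most √fool(G). This settles the comparison with fooling sets for that corollary. It makes no claim about other entropy methods.
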